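\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\Rl}{\mathbb R}
\newcommand{\Cl}{\mathbb C}
\newcommand{\Hardy}{\mathbb H}
\newcommand{\Strip}{\mathbb S}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\title[Relative Complements and the Split Property]{Relative Complements and the Split Property for Endomorphisms of Standard Pairs}
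\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric inner function $\varphi$ defines an inclusion $\varphi H\subset H$ of standard subspaces. It is shown that the relative symplectic complement of this inclusion is cyclic precisely when $\varphi$ has a singular factor or its zeros satisfy $\sum_w|w|^{1/2}/(1+|w|)=\infty$. This completes a theorem of Correa da Silva and Lechner and corrects one of its parts. The center of the complement and the relative bicomplement are also determined, and the inclusion is shown to be split precisely when $\int_0^\infty|\varphi(it)|^2dt/t<\infty$. These results follow from theorems on operator-valued inner functions and from a necessary and sufficient split criterion for general inclusions of standard subspaces.
\end{abstract}

\maketitle

\section{Introduction}

In algebraic quantum field theory, the observables of a bounded region are often obtained as the relative commutant of two algebras belonging to unbounded regions. One then has to decide whether the vacuum is cyclic for this relative commutant. A related question is whether the inclusion is split \cite{DL84}. Modular nuclearity gives a sufficient condition for the split property \cite{BDL90,BL04}, but exact criteria are rare for both questions.

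Both questions have one-particle versions. These concern an inclusion $K\subset H$ of standard subspaces and its relative symplectic complement $K'\cap H$. A rich supply of inclusions comes from standard pairs, that is, standard subspaces with a half-sided translation symmetry of positive energy. By work of Longo and Witten \cite{LW11}, the endomorphisms of such a pair are given by symmetric inner functions $\varphi$ on the upper half plane. They enter the construction of nets of standard subspaces \cite{LL15}, and their relation to the Beurling--Lax Theorem is explained in \cite{ANS26}.

\smallskip

The closest earlier work is that of Correa da Silva and Lechner \cite{CL25}, who studied
\[
 C_\varphi:=(\varphi H)'\cap H
\]
for the irreducible standard pair. Their Theorem~6.5 states that $C_\varphi$ is cyclic for $\varphi(p)=e^{iap}$ and $e^{-ia/p}$ with $a>0$, has dimension $N-1$ for a Blaschke product with $N$ zeros, and is infinite-dimensional for non-constant singular $\varphi$. It also states that $C_\varphi$ is infinite-dimensional but never cyclic for an infinite Blaschke product. Cyclicity for general singular factors is left open. They further show that the split property fails if $|\varphi(it)|$ stays away from zero as $t\to0$ or as $t\to\infty$, and note that it holds if $\varphi$ contains a factor $e^{iap-ib/p}$ with $a,b>0$.

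In this paper we settle both questions for every scalar $\varphi$. We find that $C_\varphi$ is cyclic if and only if
\begin{equation}\label{eq:introcyclic}
 \varphi\text{ has a non-constant singular factor}\qquad\text{or}\qquad
 \sum_{\varphi(w)=0}\frac{|w|^{1/2}}{1+|w|}=\infty .
\end{equation}
In particular, many infinite Blaschke products do give cyclic complements, so that \cite[Thm.~6.5~c)]{CL25} has to be corrected. Remark~\ref{rem:correction} contains a short independent counterexample. The inclusion is split if and only if
\begin{equation}\label{eq:introsplit}
 \int_0^\infty|\varphi(it)|^2\,\frac{dt}{t}<\infty .
\end{equation}
Neither of these two conditions implies the other.

\medskip

Section~\ref{sec:prelim} fixes notation and lists the known facts that we use. In Section~\ref{sec:split} we characterize the split property of a general inclusion $K\subset H$ by one integral built from $\Delta_K$ and $\Delta_H$. We also show that the second quantized inclusion is split exactly when an intermediate type~I factor subspace exists. Longo and Xu proved this equivalence for factors with standard relative complement \cite[Prop.~2.14]{LX21}, and we remove these assumptions.

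Section~\ref{sec:operator} treats standard pairs of higher multiplicity. For every finite multiplicity, we compute the dimension, center and orthogonal complement of $C_\varphi$. Here $C_\varphi$ turns out to be cyclic if and only if the complex spans of $\varphi H$ and $H'$ intersect trivially. In infinite multiplicity our description of $C_\varphi$ needs a closed range assumption, whereas the analogue of \eqref{eq:introsplit} holds without restriction.

In Section~\ref{sec:scalar} we specialize to the irreducible pair, prove the main result, Theorem~\ref{thm:main}, and discuss examples.

\section{Standard Subspaces and Standard Pairs}\label{sec:prelim}

The material on standard subspaces in this section can be found in \cite{Lon08,CL25,CLL26}, and that on Hardy spaces in \cite{Gar07}. Hilbert spaces are separable, scalar products are linear in the second entry, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

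\subsection{Modular Data and Types}

For a real subspace $L$ of a complex Hilbert space $\Hil$, put $\Cl[L]=L+iL$ and let $L'$ be the complement of $L$ with respect to $\Im\langle\cdot,\cdot\rangle$. We call $L$ \emph{cyclic} if $\Cl[L]$ is dense, and \emph{standard} if in addition $L$ is closed and $L\cap iL=\{0\}$. Its \emph{center} is $L\cap L'$, and $L$ is a \emph{factor} if the center is trivial.

A standard subspace $L$ is the fixed point space of its Tomita operator $S_L=J_L\Delta_L^{1/2}$, which has domain $\Cl[L]$. One has $S_{L'}=S_L^*$ and $\Delta_{L'}=\Delta_L^{-1}=J_L\Delta_LJ_L$. Let $E_L$ be the real orthogonal projection onto $L$. If $(e_j)$ is a real orthonormal basis of $L$, then $(e_j/\sqrt2)$ is a complex orthonormal basis of $\Cl[L]$ in the graph norm of $\Delta_L^{1/2}$. Hence
\begin{equation}\label{eq:HS}
 \|AE_L\|_2^2=2\,\|A(1+\Delta_L)^{-1/2}\|_2^2
\end{equation}
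for each complex linear $A:\Cl[L]\to\Hil$ that is continuous in the graph norm. The norm on the left is that of a real linear operator.

Let $\CR(L)$ be the von Neumann algebra generated by the Weyl operators of $L$ on the Bose Fock space. Then $\CR(L)'=\CR(L')$. We call $L$ a \emph{type I factor} if $\CR(L)$ is one. For standard $L$ this holds if and only if $1$ is not an eigenvalue of $\Delta_L$ (equivalently, $L$ is a factor) and $\Delta_L\chi_{(0,1)}(\Delta_L)$ is trace class \cite{Ara63,FG94}. As in \cite{CL25}, an inclusion $K\subset H$ of standard subspaces is \emph{split} if $K\subset L\subset H$ for some type I factor $L$. It satisfies \emph{modular compactness} or \emph{modular nuclearity} if $\Delta_H^{1/4}E_K$ is compact or trace class, respectively.

\subsection{Standard Pairs and Hardy Spaces}

Let $\N$ be the complexification of a real Hilbert space $\N_\Rl$. The non-degenerate standard pair of \emph{multiplicity} $\dim\N$ is realized on
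\[
 \Hil=L^2(\Rl_+,\tfrac{dp}{p};\N)=L^2(\Rl,d\te;\N),\qquad p=e^\te ,
\]
with translations acting as multiplication by $e^{ipx}$ \cite{LW11,LL15}. We use the same letter for a function of $p$ and the corresponding function of $\te$. The modular conjugation of its standard subspace $H$ is pointwise conjugation. The modular operator $\Delta=\Delta_H$ multiplies the Fourier transform $\hat\psi(k)=(2\pi)^{-1/2}\int\psi(\te)e^{-ik\te}d\te$ by $e^{-2\pi k}$. So $H$ is a factor, and for $s>0$,
\[
 \Dom\Delta^s=\Hardy^2(\Strip_{2\pi s}),\qquad(\Delta^s\psi)(\te)=\psi(\te+2\pi is).
\]
Here $\Hardy^2(\Strip_\beta)$ consists of the holomorphic functions on $0<\Im\zeta<\beta$ whose $L^2$-norms on horizontal lines are uniformly bounded.

We also need functions of $p$ on the whole real line. Let $\Hardy^2_\pm\subset L^2(\Rl,dp;\N)$ be the Hardy spaces of the half planes $\Cl_\pm$, and set
\[
 \CL:=L^2(\Rl,\tfrac{dp}{|p|};\N),\qquad \CS_\pm:=(p\pm i)\Hardy^2_\pm,\qquad \D_\pm:=\sqrt p\;\Hardy^2_\pm ,
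\]
with the root continued from $\Rl_+$ through $\Cl_\pm$. The substitution $p=e^\zeta$ identifies $\D_+$ with $\Hardy^2(\Strip_\pi)$. We have
\begin{equation}\label{eq:smirnov}
 \D_\pm=\CS_\pm\cap\CL,\qquad \CS_+\cap\CS_-=\N\quad\text{(constant functions)}.
\end{equation}
The first identity is Smirnov's maximum principle, since $\sqrt p/(p\pm i)$ is bounded and outer. The second says that $\Hardy^2_+\cap\frac{p-i}{p+i}\Hardy^2_-=(p+i)^{-1}\N$.

All these spaces are invariant under the conjugation $\psi^\sharp(p):=\overline{\psi(-p)}$. Restriction to $\Rl_+$ identifies the fixed points $\CL^\sharp$ with $\Hil$ as a \emph{real} Hilbert space, up to a constant factor in the norm. Under this identification, $H=\D_+^\sharp$ and $H'=\D_-^\sharp$.

\subsection{Inner Functions}

A \emph{symmetric inner function} is a bounded holomorphic map $\varphi:\Cl_+\to\mathcal B(\N)$ whose boundary values are unitary and satisfy $\varphi(-p)=\overline{\varphi(p)}$ almost everywhere. The bar denotes conjugation of matrix elements in a basis of $\N_\Rl$. Multiplication by $\varphi$ is unitary on $\Hil$ and on $\CL$, and it commutes with $\sharp$. It maps $\CS_+$ and $\D_+$ into themselves, and $\varphi^*$ does the same for $\CS_-$ and $\D_-$. Thus $K:=\varphi H$ is a standard subspace contained in $H$, with $\Delta_K=\varphi\Delta\varphi^*$ and
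\begin{equation}\label{eq:N}
 C_\varphi=K'\cap H=N_\varphi^\sharp,\qquad N_\varphi:=\D_+\cap\varphi\D_- .
\end{equation}
The complex space $N_\varphi$ is spanned by its $\sharp$-fixed points. The function
\[
 m(\te):=\varphi(ie^\te),\qquad\te\in\Rl,
\]
has real matrix elements, and
\begin{equation}\label{eq:m}
 \Delta^{1/4}\varphi\psi=m\,\Delta^{1/4}\psi,\qquad\psi\in\Dom\Delta^{1/2}.
\end{equation}

The \emph{model space} of $\varphi$ is $\M_\varphi:=\Hardy^2_+\ominus\varphi\Hardy^2_+=\Hardy^2_+\cap\varphi\Hardy^2_-$. In finite multiplicity it is finite-dimensional exactly when $\varphi$ is rational, and then it consists of rational functions. For a scalar finite Blaschke product, its dimension is the number of zeros.

\section{Split Inclusions and Modular Operators}\label{sec:split}

In this section $K\subset H$ is an arbitrary inclusion of standard subspaces. We write
\[
 a:=1+\Delta_K,\qquad b:=1+\Delta_H^{-1},\qquad
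 \Sigma(K,H):=\int_0^\infty\|e^{-sb}e^{-sa}\|_2^2\,ds\in[0,\infty].
\]
A vector in $K\cap H'$ gives a central element of every intermediate subspace or algebra. So the assumption in the following theorem is necessary for either form of the split property.

\begin{theorem}\label{thm:split}
Let $K\subset H$ be standard subspaces with $K\cap H'=\{0\}$. The following are equivalent:
\begin{enumerate}
 \item $K\subset H$ is split.
 \item There is a complex linear orthogonal projection $F$ such that $(1-F)E_K$ and $FE_{H'}$ are Hilbert--Schmidt.
 \item $\Sigma(K,H)<\infty$.
 \item There is a type I factor between $\CR(K)$ and $\CR(H)$.
\end{enumerate}
\end{theorem}

By \eqref{eq:HS}, condition b) says that the positive operators $a^{-1}$ and $b^{-1}$ can be discriminated with finite total error, in the sense of quantum hypothesis testing. The number $\Sigma(K,H)$ is a multiple of a harmonic mean of these operators. For trace class operators, the comparison of error and harmonic mean is due to Nussbaum and Szko\l a \cite{NS09} and to Cheng and Liu \cite{ChL26}. Our operators need not be compact, and we give a direct argument. The relation between type I subspaces and almost complex linear cutting projections, which underlies $b)\Rightarrow a)$, is also known, see \cite{LX21,Lon22}.

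\begin{proof}
We write $\equiv$ for equality modulo Hilbert--Schmidt operators. To obtain b), it suffices to find a complex linear $A$ with $0\le A\le1$ and
\begin{equation}\label{eq:A}
 (1-A)E_K\equiv0,\qquad AE_{H'}\equiv0 .
\end{equation}
Indeed, $F:=\chi_{(1/2,1]}(A)$ satisfies $F\le4A^2$ and $1-F\le4(1-A)^2$.

\smallskip

$a)\Rightarrow d)$ Take $\CR(L)$ for an intermediate type I factor $L$.

\smallskip

$d)\Rightarrow b)$ Let $\mathcal V$ be the complexification of the real Hilbert space $K\oplus H'$, and $P_1$ the projection onto its first summand. Let $\iota:\mathcal V\to\Hil$ and $\iota_0:\mathcal V\to\Hil\oplus\Hil$ be the complex linear extensions of $(k,h')\mapsto k+h'$ and $(k,h')\mapsto k\oplus h'$. The vacuum state and the product of its two restrictions are quasifree states on the Weyl algebra of $K\oplus H'$. Their two-point operators on $\mathcal V$ are $\iota^*\iota$ and $\iota_0^*\iota_0$.

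By d), the map $xy\mapsto x\otimes y$ extends to an isomorphism of $\CR(K)\vee\CR(H')$ onto $\CR(K)\,\overline\otimes\,\CR(H')$, so the two states are quasi-equivalent. By the theorem of Araki and Yamagami \cite{AY82}, quasi-equivalent quasifree states induce the same Hilbert space topology (here that of $\mathcal V$), and the square roots of their two-point operators differ by a Hilbert--Schmidt operator. Thus $|\iota|\equiv|\iota_0|$. Since $|\iota_0|$ commutes with $P_1$, we get $P_1|\iota|\equiv|\iota|P_1$. With the polar decomposition $\iota=U|\iota|$ and $A:=UP_1U^*$, this gives
\[
 A\iota=UP_1|\iota|\equiv\iota P_1 ,
\]
which is \eqref{eq:A}.

\smallskip

$b)\Rightarrow c)$ Inserting $F+(1-F)$ between the exponentials yields
\[
 \Sigma(K,H)\le2\int_0^\infty\!\big(\|Fe^{-sb}\|_2^2+\|(1-F)e^{-sa}\|_2^2\big)ds
 =\|Fb^{-1/2}\|_2^2+\|(1-F)a^{-1/2}\|_2^2 ,
\]
and this is finite by \eqref{eq:HS}.

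\smallskip

$c)\Rightarrow b)$ Put $Z(s)=e^{-sb}e^{-sa}$. For a Hilbert--Schmidt operator $T$,
\[
 |\langle T,e^{-sb}Z(s)a^{1/2}e^{-sa}\rangle_2|\le\|Z(s)\|_2\,\|Ta^{1/2}e^{-sa}\|_2 ,
\]
and $\int_0^\infty\|Ta^{1/2}e^{-sa}\|_2^2\,ds=\frac12\|T\|_2^2$. By the Cauchy--Schwarz inequality, the first of the weak integrals
\[
 X:=2\int_0^\infty e^{-sb}Z(s)a^{1/2}e^{-sa}ds,\qquad
 Y:=2\int_0^\infty b^{1/2}e^{-sb}Z(s)e^{-sa}ds
\]
defines a Hilbert--Schmidt operator. The same argument applies to the second. In the weak sense,
\begin{equation}\label{eq:XY}
 b^{-1/2}X+Ya^{-1/2}=-\int_0^\infty\frac{d}{ds}\big(b^{-1/2}e^{-2sb}e^{-2sa}a^{-1/2}\big)ds=b^{-1/2}a^{-1/2}.
\end{equation}
Consider the operators from $\Hil$ to $\Hil\oplus\Hil$ given by
\[
 V_1=\begin{pmatrix}a^{-1/2}-X\\X\end{pmatrix},\qquad
 V_2=\begin{pmatrix}b^{-1/2}-Y^*\\-Y^*\end{pmatrix}.
\]
Equation \eqref{eq:XY} says $V_2^*V_1=0$. So the orthogonal projection $\Pi$ onto $\overline{\Ran V_1}$ satisfies $\Pi V_1=V_1$ and $\Pi V_2=0$. Its upper left corner $A$ therefore obeys $(1-A)a^{-1/2}\equiv0$ and $Ab^{-1/2}\equiv0$. By \eqref{eq:HS}, this is \eqref{eq:A}.

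\smallskip

$b)\Rightarrow a)$ We will perturb $F$ to the cutting projection of an intermediate subspace. Call a real linear operator $T$ \emph{$\sigma$-symmetric} if $\Im\langle Tx,y\rangle=\Im\langle x,Ty\rangle$ on its domain. This means that $iT$ is skew-symmetric for $\Re\langle\cdot,\cdot\rangle$. The projection $F$ is $\sigma$-symmetric.

The operator $E_{H'}E_K=E_{H'}FE_K+E_{H'}(1-F)E_K$ is compact and so attains its norm. As $K\cap H'=\{0\}$, this norm is less than one. Hence $M:=K+H'$ is closed, and $Q_0:k+h'\mapsto k$ is bounded on $M$. It is $\sigma$-symmetric because $K\subset H$. Since $(Q_0-F)(k+h')=(1-F)k-Fh'$, the operator
\[
 R:=i(Q_0-F)E_M
\]
is Hilbert--Schmidt, and $E_MR$ is skew-adjoint. Let $R^\dagger$ denote the real adjoint of $R$. Then $\tilde R:=R-R^\dagger(1-E_M)$ is skew-adjoint and Hilbert--Schmidt, and it agrees with $R$ on $M$. So $Q:=F-i\tilde R$ is $\sigma$-symmetric on $\Hil$, and
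\[
 Q\equiv F,\qquad Q|_K=1,\qquad Q|_{H'}=0 .
\]

Extend $Q$ and $F$ to the complexification of the real Hilbert space underlying $\Hil$. Being a compact perturbation of a projection, $Q$ has countable spectrum. Choose $\gamma\in(0,1)$ such that the line $\Re z=\gamma$ misses this spectrum. Let $\Gamma$ be a rectangle, symmetric about the real axis, whose left side lies on this line and which encloses $1$ and all of the spectrum to the right of the line. The Riesz projection
\[
 P:=\frac1{2\pi i}\oint_\Gamma(z-Q)^{-1}dz
\]
restricts to a bounded real linear idempotent on $\Hil$. It is $\sigma$-symmetric, because each resolvent is symmetric for the bilinear extension of $\Im\langle\cdot,\cdot\rangle$. Moreover $P|_K=1$ and $P|_{H'}=0$, and the resolvent identity gives $P\equiv F$.

Put $L:=P\Hil$. By $\sigma$-symmetry, $L'=\ker P$. Thus $L\cap L'=\{0\}$, $K\subset L$ and $H'\subset L'$. So $L$ is a standard factor between $K$ and $H$. Finally,
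\[
 (1-F)E_L=(P-F)E_L\equiv0,\qquad FE_{L'}=(F-P)E_{L'}\equiv0 .
\]
By \eqref{eq:HS}, it follows that
\[
 \Delta_L^{1/2}(1+\Delta_L)^{-1}=(1+\Delta_L^{-1})^{-1/2}\big(F+(1-F)\big)(1+\Delta_L)^{-1/2}\equiv0 .
\]
Hence $\Delta_L\chi_{(0,1)}(\Delta_L)$ is trace class, and $L$ is of type I.
\end{proof}

\section{Inclusions Defined by Operator-Valued Inner Functions}\label{sec:operator}

From now on, $H$ belongs to a standard pair as in Section~\ref{sec:prelim}, $\varphi$ is a symmetric inner function, and $K=\varphi H$.

\subsection{The Relative Symplectic Complement}

We say that $\varphi$ has \emph{closed defect} if $1-\varphi(i)\varphi(i)^*$ has closed range. This is automatic in finite multiplicity. It also holds if $\|\varphi(i)\|<1$ or if $\varphi(i)$ is compact.

\begin{theorem}\label{thm:complement}
Let $\varphi$ be a symmetric inner function with closed defect.
\begin{enumerate}
 \item The complex orthogonal complement of $C_\varphi$ is
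 \begin{equation}\label{eq:perp}
  C_\varphi^\perp=\overline{(1-\Delta)\big(\Cl[K]\cap\Dom\Delta\big)} .
 \end{equation}
 It is either trivial or infinite-dimensional. The space $C_\varphi$ is cyclic if and only if $\Cl[K]\cap\Cl[H']=\{0\}$.
 \item The relative bicomplement and the center are
 \[
  C_\varphi'\cap H=H\cap(\N_\Rl+\varphi\CS_+),\qquad
  C_\varphi\cap C_\varphi'=\Hil\cap(\N_\Rl+\varphi\N_\Rl).
 \]
 \item In finite multiplicity, $\dim_\Rl C_\varphi=\dim\M_\varphi-\rank\big(1-\varphi(i)\varphi(i)^*\big)$.
\end{enumerate}
\end{theorem}

The weaker condition $\Cl[K]\cap H'=\{0\}$ appears in \cite[Cor.~3.6]{CL25} as a consequence of cyclicity, under an assumption on the polarizer of $H$.

We first produce elements of $N_\varphi$ by moving a zero of a function in the model space from $i$ to $0$. Dividing out zeros is a standard device for Toeplitz kernels, see \cite{CP17}.

\begin{lemma}\label{lem:model}
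Let $\M_\varphi^0:=\{f\in\M_\varphi:f(i)=0\}$.
\begin{enumerate}
 \item For $f\in\M_\varphi^0$, the function $\xi_f(p):=\frac{p}{p-i}f(p)$ lies in $N_\varphi$.
 \item If $\varphi$ has closed defect, then $\Hardy^2_+\ominus\M_\varphi^0=(p+i)^{-1}(\N+\varphi\CS_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) As $f(i)=0$, we have $f_1:=\frac{p+i}{p-i}f\in\Hardy^2_+$, so $\xi_f=\sqrt p\cdot\frac{\sqrt p}{p+i}f_1\in\D_+$. As $\varphi^*f\in\Hardy^2_-$, we also have $\varphi^*\xi_f=\sqrt p\cdot\frac{\sqrt p}{p-i}\varphi^*f\in\D_-$.

b) The evaluation $e:\M_\varphi\to\N$, $f\mapsto f(i)$, has the adjoint
\[
 (e^*c)(p)=\frac{i}{2\pi}\,\frac{(1-\varphi(p)\varphi(i)^*)c}{p+i}.
\]
Since $ee^*=\frac1{4\pi}(1-\varphi(i)\varphi(i)^*)$ has closed range, so has $e^*$. Therefore $\Hardy^2_+\ominus\M^0_\varphi=\Ran e^*\oplus\varphi\Hardy^2_+=(p+i)^{-1}\N+\varphi\Hardy^2_+$.
\end{proof}

To prove \eqref{eq:perp} we have to invert $1-\Delta$. The Cauchy transform does this, at the price of mild growth in $\te$.

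\begin{lemma}\label{lem:cauchy}
Let $g\in\Hil$ and $c\in\N$, and define
\begin{equation}\label{eq:G}
 G(z):=\frac{z+i}{2\pi i}\int_0^\infty\frac{g(p)\,dp}{(p+i)(p-z)}-c,\qquad z\in\Cl\setminus[0,\infty).
\end{equation}
In the variable $\zeta=\log z$ we have $G\in(\zeta+i)\Hardy^2(\Strip_{2\pi})$ and $G(\te)-G(\te+2\pi i)=g(\te)$.
\end{lemma}

\begin{proof}
The last identity is the Plemelj jump formula. For $0<\alpha<2\pi$, let
\[
 \kappa_\alpha(x):=(1-e^{x+i\alpha})^{-1}-\chi_{(-\infty,0)}(x).
\]
Use $\frac{z+i}{(p+i)(p-z)}=\frac1{p-z}-\frac1{p+i}$ and substitute $p=e^y$. Since $\frac{e^y}{e^y+i}-\chi_{(0,\infty)}(y)$ is square integrable, there is a constant $c'\in\N$ with
\[
 G(\te+i\alpha)=c'+\frac1{2\pi i}\Big((\kappa_\alpha*g)(\te)-\int_0^\te g(y)\,dy\Big).
\]
As distributions, $\kappa_\alpha'(x)=\delta(x)+\frac14\sinh^{-2}\frac{x+i\alpha}2$. To Fourier transform the second term, shift the contour by $-2\pi i$ across the double pole at $-i\alpha$. The result is $-2\pi ke^{-\alpha k}/(1-e^{-2\pi k})$, and hence
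\[
 \int_\Rl\kappa_\alpha(x)e^{-ikx}dx=\frac{2\pi i\,e^{-\alpha k}}{1-e^{-2\pi k}}-\frac ik .
\]
The poles at $k=0$ cancel, and this expression is bounded uniformly in $k$ and $\alpha$. So $\kappa_\alpha*g$ is bounded in $L^2$, uniformly in $\alpha$. By Hardy's inequality, $\te^{-1}\int_0^\te g$ is square integrable. Since $|\te+i\alpha+i|\ge\max(1,|\te|)$, the claim follows.
\end{proof}

The growth will be removed by the factors
\[
 u_\eps(\zeta):=(1-i\eps\zeta)^{-1},\qquad0<\eps\le\tfrac1{2\pi},
\]
which tend to $1$ pointwise as $\eps\to0$. For $\te=\Re\zeta$ and $\Im\zeta\ge-\pi$, they satisfy
\begin{equation}\label{eq:u}
 |u_\eps(\zeta)|^2\le\frac4{1+\eps^2\te^2},\qquad
 |u_\eps(\zeta)-u_\eps(\zeta+2\pi i)|\le\frac{8\pi\eps}{1+\eps^2\te^2}\le\min\Big(4,\frac{4\pi}{|\te|}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:complement}~a)]
Let $v\in\Cl[K]\cap\Dom\Delta$ and $x\in K'\cap H$. Since $S_K\subset S_H$,
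\[
 \langle x,\Delta v\rangle=\langle S_Hv,S_Hx\rangle=\langle S_Kv,x\rangle=\langle S_K^*x,v\rangle=\langle x,v\rangle .
\]
This proves ``$\supset$'' in \eqref{eq:perp}.

Conversely, let $g\in C_\varphi^\perp$. Extend $g(p)/(p+i)$ by zero to a function $g_0\in L^2(\Rl,dp;\N)$. For $f\in\M_\varphi^0$, the restriction of $\xi_f$ to $\Rl_+$ lies in $\Cl[C_\varphi]$ by \eqref{eq:N} and Lemma~\ref{lem:model}~a). Hence
\[
 0=\int_0^\infty\langle g(p),\xi_f(p)\rangle\frac{dp}p=\int_\Rl\langle g_0(p),f(p)\rangle\,dp .
\]
By Lemma~\ref{lem:model}~b), the projection of $g_0$ onto $\Hardy^2_+$ lies in $(p+i)^{-1}(c+\varphi\CS_+)$ for some $c\in\N$. This projection is the Cauchy integral of $g_0$. So with this choice of $c$, the function \eqref{eq:G} satisfies $G|_{\Cl_+}\in\varphi\CS_+$.

By Lemma~\ref{lem:cauchy}, $v_\eps:=u_\eps G$ lies in $\Hardy^2(\Strip_{2\pi})=\Dom\Delta$. Its restriction to $\Cl_+$ lies in $\varphi\CS_+\cap\CL$, which equals $\varphi\D_+$ by \eqref{eq:smirnov}. Thus $v_\eps\in\Cl[K]\cap\Dom\Delta$. Furthermore,
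\[
 ((1-\Delta)v_\eps)(\te)=u_\eps(\te)g(\te)+\big(u_\eps(\te)-u_\eps(\te+2\pi i)\big)G(\te+2\pi i).
\]
As $\eps\to0$, this converges to $g$ in $\Hil$, by \eqref{eq:u}, Lemma~\ref{lem:cauchy} and dominated convergence. This proves \eqref{eq:perp}.

The operator $1-\Delta$ is injective, so $C_\varphi$ is cyclic if and only if $\Cl[K]\cap\Dom\Delta=\{0\}$. The involution $S_H$ maps this space onto $\Cl[K]\cap\Cl[H']$. If the space contains a vector $v\ne0$, it contains the linearly independent vectors $u_\eps^jv$, $j\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}~b)]
For $\psi,\xi\in\CL^\sharp$ one has
\[
 \int_\Rl\langle\psi(p),\xi(p)\rangle\frac{dp}p=2i\,\Im\langle\psi,\xi\rangle_\Hil .
\]
If $\psi\in C_\varphi'\cap H$, the left hand side thus vanishes for all $\xi\in N_\varphi$, by linearity. Taking $\xi=\xi_f$ shows $\psi/(p+i)\in\Hardy^2_+\ominus\M_\varphi^0$. By Lemma~\ref{lem:model}~b), $\psi\in c+\varphi\CS_+$ for some $c\in\N$. Averaging with $\sharp$, we may take $c\in\N_\Rl$.

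Conversely, let $\psi\in H$ with $\psi-c\in\varphi\CS_+$. Let $u_\eps^\pm$ be the boundary values of $u_\eps(\log p)$ from $\Cl_\pm$, with the principal logarithm. By \eqref{eq:smirnov} and \eqref{eq:u},
\[
 \psi_\eps:=u_\eps^+(\psi-c)+u_\eps^-c\in\varphi\D_++\D_- .
\]
The functions $u_\eps^\pm$ agree on $\Rl_+$, and \eqref{eq:u} gives $\|(u_\eps^+-u_\eps^-)c\|_\CL=O(\sqrt\eps)$. Hence $\psi_\eps\to\psi$ in $\CL$. Averaging with $\sharp$ yields $\psi\in\overline{K+H'}=C_\varphi'$, and the first formula is proved.

If $\psi$ lies in the center, write $\psi=c+\varphi d$ with $c\in\N_\Rl$ and $d\in\CS_+$. Then $d=\varphi^*\psi-\varphi^*c$ also lies in $\CS_-$, and it is fixed by $\sharp$. So $d\in\N_\Rl$ by \eqref{eq:smirnov}. Conversely, let $\psi=c+\varphi d\in\Hil$ with $c,d\in\N_\Rl$. Then $\psi\in\CS_+\cap\varphi\CS_-\cap\CL^\sharp=C_\varphi$, and $\psi\in C_\varphi'$ by the first formula.
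\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}~c)]
We have $\dim_\Rl C_\varphi=\dim N_\varphi$, and the right hand side of the claim is $\dim\M^0_\varphi$. The map $f\mapsto\xi_f$ is injective, so it remains to show that it is onto $N_\varphi$ when $\varphi$ is rational.

Let $\xi\in N_\varphi$. Then $\xi/(p+i)$ lies in the model space of $\frac{p-i}{p+i}\varphi$, so $\xi$ is rational. As $\xi\in\CL$, it vanishes at $0$ and $\infty$. Thus $f:=\frac{p-i}p\xi$ is a square integrable rational function with $f(i)=0$. The poles of $f$ lie in $\Cl_-$ because $\xi\in\D_+$, and those of $\varphi^{-1}f$ lie in $\Cl_+$ because $\varphi^{-1}\xi\in\D_-$. Hence $f\in\M^0_\varphi$ and $\xi=\xi_f$.
\end{proof}

\subsection{The Split Property}

For $K=\varphi H$, the integral $\Sigma(K,H)$ can be evaluated up to universal constants. No assumption on the defect is needed.

\begin{theorem}\label{thm:splitinner}
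Let $\varphi$ be a symmetric inner function of arbitrary multiplicity, and
\[
 I(\varphi):=\int_0^\infty\|\varphi(it)\|_2^2\,\frac{dt}t\in[0,\infty].
\]
Then
\[
 \frac{I(\varphi)}{16\pi^2}\le\Sigma(K,H)\le\frac{I(\varphi)}{16\pi},\qquad
 \|\Delta^{1/4}E_K\|_2^2=\frac{I(\varphi)}{2\pi}.
\]
In particular, $\varphi H\subset H$ is split if and only if $I(\varphi)<\infty$, if and only if $\Delta^{1/4}E_K$ is Hilbert--Schmidt.
\end{theorem}

\begin{proof}
Let $f_s(\lambda):=\lambda^{1/4}e^{-s\lambda}$. By \eqref{eq:m},
\[
 e^{-sb}e^{-sa}\varphi=e^{-2s}e^{-s\Delta^{-1}}\varphi\,e^{-s\Delta}=e^{-2s}f_s(\Delta^{-1})\,m\,f_s(\Delta).
\]
Both $\Sigma(K,H)$ and $I(\varphi)$ are sums of contributions of the matrix elements of $m$ in an orthonormal basis of $\N_\Rl$. Fix such a matrix element $\mu$, which is a bounded real function. After Fourier transformation, $f_s(\Delta^{-1})\mu f_s(\Delta)$ has the distributional kernel
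\[
 (2\pi)^{-1/2}f_s(e^{2\pi k})\,\hat\mu(k-k')\,f_s(e^{-2\pi k'}).
\]
The outer factors are smooth and positive. So if $\hat\mu$ is not locally square integrable, the contributions of $\mu$ to $\Sigma(K,H)$ and to $I(\varphi)$ are both infinite. Otherwise, we integrate over $s$ and substitute $q=k-k'$, $r=k+k'$. The contribution to $\Sigma(K,H)$ becomes
\[
 \frac1{4\pi}\iint\frac{|\hat\mu(k-k')|^2\,e^{\pi(k-k')}}{2+e^{2\pi k}+e^{-2\pi k'}}\,dk\,dk'
 =\frac1{16\pi}\int_\Rl|\hat\mu(q)|^2\rho(q)\,dq,
\]
where $\rho(q):=\int_\Rl(e^{-\pi q}+\cosh\pi r)^{-1}dr$. We have $\rho\le1$ everywhere, and $\rho(q)\ge\rho(0)=2/\pi$ for $q\ge0$. As $\mu$ is real, $|\hat\mu|$ is even. The last integral therefore lies between $\frac1\pi\int\mu^2$ and $\int\mu^2$, which proves the bounds on $\Sigma(K,H)$.

Again by \eqref{eq:m},
\begin{equation}\label{eq:nuclearmap}
 \Delta^{1/4}(1+\Delta_K)^{-1/2}\varphi=m\,\Delta^{1/4}(1+\Delta)^{-1/2}.
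\end{equation}
This is the product of $m$ and the Fourier multiplier $(2\cosh\pi k)^{-1/2}$. Its squared Hilbert--Schmidt norm is $\frac{I(\varphi)}{2\pi}\int\frac{dk}{2\cosh\pi k}=\frac{I(\varphi)}{4\pi}$, and \eqref{eq:HS} gives the second formula. Since $H$ is a factor, $K\cap H'=\{0\}$, and Theorem~\ref{thm:split} gives the last statement.
\end{proof}

\section{The Irreducible Standard Pair}\label{sec:scalar}

We now take $\N=\Cl$. A symmetric inner function then factorizes as $\varphi=\pm B_Ws_\nu$ \cite{LW11,CL25}. Here $B_W$ is the Blaschke product of the zero sequence $W\subset\Cl_+$, which is counted with multiplicity and invariant under $w\mapsto-\overline w$. The factor $s_\nu$ is the singular inner function of a singular measure $\nu$ on $\Rl\cup\{\infty\}$, invariant under $p\mapsto-p$. Point masses at $\infty$ and $0$ correspond to the factors $e^{i\tau p}$ and $e^{-i\tau/p}$ with $\tau>0$.

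\begin{theorem}\label{thm:main}
Let $\varphi=\pm B_Ws_\nu$ be a non-constant symmetric inner function, and $C_\varphi=(\varphi H)'\cap H$.
\begin{enumerate}
 \item $\dim C_\varphi=|W|-1$ if $\varphi$ is a finite Blaschke product, and $\dim C_\varphi=\infty$ otherwise.
 \item $C_\varphi$ is cyclic if and only if
 \[
  \nu\ne0\qquad\text{or}\qquad\sum_{w\in W}\frac{|w|^{1/2}}{1+|w|}=\infty .
 \]
 In the remaining case, let $\tilde B$ be the Blaschke product on $\Cl_+$ with zeros $\sqrt w$, $w\in W$. Then $C_\varphi^\perp$ is the closure of the infinite-dimensional space $(1-\Delta)\tilde B(\sqrt p)\Dom\Delta$.
 \item If $1+\varphi$ or $1-\varphi$ lies in $L^2(\Rl_+,\frac{dp}p)$, then this function spans the center of $C_\varphi$. Otherwise $C_\varphi$ is a factor.
 \item $C_\varphi'\cap H=\varphi H$ if and only if $\int_0^\infty(1-|\varphi(it)|^2)\frac{dt}t=\infty$. Otherwise $\varphi H$ has codimension one in $C_\varphi'\cap H$.
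 \item $\varphi H\subset H$ is split if and only if $\int_0^\infty|\varphi(it)|^2\frac{dt}t<\infty$.
\end{enumerate}
\end{theorem}

Part a) already follows from \cite[Thm.~6.5]{CL25}. It is also the scalar case of Theorem~\ref{thm:complement}~c), because $|\varphi(i)|<1$. Part e) is the scalar case of Theorem~\ref{thm:splitinner}. For part b), Theorem~\ref{thm:complement} leaves us with a uniqueness problem in the slit plane, of the kind familiar from classical results on approximation by rational functions with prescribed poles \cite{Ach56}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~b)]
Suppose that $C_\varphi$ is not cyclic. By \eqref{eq:perp}, there is a non-zero $v\in\Cl[K]\cap\Dom\Delta$. As a function of $p$, it is holomorphic on $\Cl\setminus[0,\infty)$, and $v|_{\Cl_+}\in\varphi\D_+$.

The function $z\mapsto v(z^2)$ is a non-zero element of $\D_+$ that vanishes at $\sqrt w$ for all $w\in W$. The Blaschke condition gives $\sum_w\Im\sqrt w/(1+|w|)<\infty$. If $\Re w\le0$, then $\Im\sqrt w\ge(|w|/2)^{1/2}$. By the symmetry of $W$, we conclude $\sum_w|w|^{1/2}/(1+|w|)<\infty$.

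Next, $v/\sqrt p\in\varphi\Hardy^2_+$ continues analytically across $(-\infty,0)$. The singular measure of a non-zero Hardy function vanishes on any open interval across which the function continues analytically \cite[Ch.~II, \S6]{Gar07}. Hence $\nu$ vanishes on $(-\infty,0)$, and by symmetry also on $(0,\infty)$. So $s_\nu(p)=e^{i\tau p-i\tau'/p}$ with $\tau,\tau'\ge0$.

A function in the Hardy space of a strip is bounded on each closed strip in the interior. Applied to $v/\varphi$, this gives $|v(it)|\le Ce^{-\tau t-\tau'/t}$ for $t>0$. Applied to $v$, it shows that $v$ is bounded on the left half plane. Since $v\neq0$, its boundary values on the imaginary axis satisfy
\[
 \int_0^\infty\frac{\log|v(it)|}{1+t^2}\,dt>-\infty .
\]
This forces $\tau=\tau'=0$, that is, $\nu=0$.

Conversely, let $\nu=0$ and assume that the series converges. Then $(\sqrt w)_{w\in W}$ satisfies the Blaschke condition, so $\tilde B$ exists. The space $\Cl[K]\cap\Dom\Delta$ consists of all $v\in\Dom\Delta$ that vanish on $W$, with multiplicities. Factorizing $z\mapsto v(z^2)$ shows that it equals $\tilde B(\sqrt p)\Dom\Delta\ne\{0\}$. Now apply Theorem~\ref{thm:complement}~a).
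\end{proof}

\begin{remark}\label{rem:correction}
For the zeros $ij^\beta$, $j\geq1$, with $\beta>1$, the space $C_\varphi$ is cyclic exactly when $\beta\le2$. This contradicts the non-cyclicity assertion of \cite[Thm.~6.5~c)]{CL25}. The argument there transfers the problem to the circle by means of the extension map $\Hil\to\CL^\sharp$. This map is only real linear. It agrees with analytic continuation on $C_\varphi$ but not on $iC_\varphi$, so the resulting distance estimate does not apply to $\Cl[C_\varphi]$.

Here is a counterexample that does not use our theorems. Let $W=\{\pm1+i2^{-j}:j\ge1\}$ and fix $w_0\in W$. By \cite[Thm.~6.5~b)]{CL25}, applied to finite symmetric subproducts, $\Cl[C_{B_W}]$ contains $p/((p-\overline{w_0})(p-\overline w))$ for every $w\in W\setminus\{w_0\}$. If $g\in\Hil$ is orthogonal to these functions, then
\[
 z\mapsto\int_0^\infty\frac{g(p)\,dp}{(p-w_0)(p-z)}
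\]
is holomorphic on $\Cl\setminus[0,\infty)$ and has zeros accumulating at $-1$. It therefore vanishes identically, and the jump formula gives $g=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}~c)]
By Theorem~\ref{thm:complement}~b), the center consists of those functions $c+\varphi d$ with $c,d\in\Rl$ that lie in $\Hil$. The measure $dp/p$ is infinite and $|c+\varphi d|\ge\big||c|-|d|\big|$, so this requires $c=\pm d$. Since $1\notin\Hil$, at most one of the functions $1\pm\varphi$ lies in $\Hil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~d)]
As $\varphi$ is not constant and $(p+i)^{-1}$ is outer, $1\notin\varphi\CS_+$. By Theorem~\ref{thm:complement}~b), each $\psi\in C_\varphi'\cap H$ therefore determines a unique $c\in\Rl$ with $\psi-c\in\varphi\CS_+$. By \eqref{eq:smirnov}, the kernel of $\psi\mapsto c$ is $K$. So the codimension is at most one. Averaging with $\sharp$, we see that it equals one if and only if
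\begin{equation}\label{eq:interpolation}
 1-\psi\in\varphi\CS_+\quad\text{for some }\psi\in\D_+ .
\end{equation}

Give $\D_+=\Hardy^2(\Strip_\pi)$ the norm of $\CL$, and let $\Pi$ be the orthogonal projection onto $\D_+\ominus\varphi\D_+$. The reproducing kernel at $\te+\frac{i\pi}2$ is
\[
 e_\te(\zeta)=\Big(4\pi\cosh\frac{\zeta-\te-i\pi/2}2\Big)^{-1},
\]
and $\Pi e_\te=(1-m(\te)\varphi)e_\te$. The functions $q_R:=2\int_{-R}^Re_\te\,d\te\in\D_+$ satisfy $|q_R|\le\sqrt2$ on the closed strip, and they converge to $1$ pointwise as $R\to\infty$.

We claim that \eqref{eq:interpolation} is equivalent to $\sup_R\|\Pi q_R\|<\infty$. Given \eqref{eq:interpolation}, we have $q_R(1-\psi)\in\varphi\CS_+\cap\CL=\varphi\D_+$, so $\|\Pi q_R\|=\|\Pi(q_R\psi)\|\le\sqrt2\|\psi\|$. Conversely, suppose that $\Pi q_R$ converges weakly to $\psi$ along a sequence $R\to\infty$. Then $(q_R-\Pi q_R)/(p+i)\in\varphi\Hardy^2_+$ converges weakly to $(1-\psi)/(p+i)$, and \eqref{eq:interpolation} follows.

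Now
\[
 \sup_R\|\Pi q_R\|^2=\frac1\pi\iint_{\Rl^2}\frac{1-m(\te)m(\te')}{\cosh\frac{\te-\te'}2}\,d\te\,d\te',
\]
and the numerator is half the sum of the three non-negative terms
\[
 1-m(\te)^2,\qquad1-m(\te')^2,\qquad(m(\te)-m(\te'))^2 .
\]
So finiteness of the double integral implies $\int(1-m^2)\,d\te<\infty$. For the converse, the Schwarz--Pick Lemma gives $|dm/d\te|\le\frac12(1-m^2)$. Hence
\[
 \int_\Rl(m(\te+x)-m(\te))^2d\te\le x^2\int_\Rl(1-m^2)\,d\te ,
\]
which controls the third term. Thus \eqref{eq:interpolation} holds if and only if $\int(1-m^2)\,d\te<\infty$.
\end{proof}

We end with two examples that separate the properties discussed in this paper.

\begin{remark}
The translations $\varphi(p)=e^{i\tau p}$, $\tau>0$, have cyclic complement but do not give split inclusions. The opposite situation also occurs. Let $\varphi$ be the Blaschke product with a zero of order $|j|$ at $ie^j$ for each $j\in\mathbb Z$. Since $\sum_j|j|e^{-|j|/2}<\infty$, the space $C_\varphi$ is not cyclic. On the other hand,
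\[
 |m(\te)|\le\big|\tanh\tfrac{\te-j}2\big|^{|j|}\le4^{-|j|}\qquad\text{for }|\te-j|\le\tfrac12 ,
\]
so the inclusion is split.
\end{remark}

\begin{remark}
Within this family of inclusions, the split property lies strictly between modular compactness and modular nuclearity. For $\beta>0$, consider the singular symmetric inner functions
\[
 \varphi_\beta(p):=\exp\Big(i\beta\sum_{j\in\mathbb Z}\log(2+|j|)\,\frac{2e^jp}{e^{2j}-p^2}\Big).
\]
Here $-\log m(\te)=\beta\sum_j\log(2+|j|)/\cosh(\te-j)$. Let $\omega(\te):=\sum_j1/\cosh(\te-j)$, a continuous periodic function with minimum $\omega_0>0$. Since $|\log(2+|j|)-\log(2+|\te|)|\le|j-\te|$, the function $m(\te)$ lies between two positive multiples of $(2+|\te|)^{-\beta\omega(\te)}$.

As $m$ vanishes at infinity, the operator \eqref{eq:nuclearmap} is compact for all $\beta>0$. By Theorem~\ref{thm:main}~e), the inclusion is split for $\beta\omega_0>\frac12$ and not split for $\beta\omega_0<\frac12$. Finally, \eqref{eq:nuclearmap} has a continuous integral kernel whose diagonal is a positive multiple of $m$. For $\beta\omega_0<1$ this diagonal is not integrable, so modular nuclearity fails.
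\end{remark}

\end{document}
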